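\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\pagestyle{plain}

\title{Legendrian Mirrors and Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K33; Secondary 57K10, 57K18.}

\begin{abstract}
We show that a Legendrian knot in standard contact $\R^3$ whose front has $2b$ cusps becomes Legendrian isotopic to its mirror after $b$ stabilizations, and that this bound is sharp. For each $n\geq 2$, there are hyperbolic Legendrian knots with zero Maslov number and $4n$ cusps which remain distinct from their mirrors until they are stabilized $n$ times with each sign; no knot with fewer cusps has this property. The proof uses grid homology and the Thurston norm.
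\end{abstract}


\maketitle

An oriented knot in $\R^3$ is {\it Legendrian} if the form $dz-y\,dx$ vanishes along it, and we write $K\simeq K'$ if $K$ and $K'$ are isotopic through such knots. The rotation $M(x,y,z)=(x,-y,-z)$ negates this form, and so carries $K$ to another Legendrian knot $M(K)$, its {\it Legendrian mirror}. The two have the same smooth type and Thurston--Bennequin invariant $\tb$, and opposite rotation number $r$. (The Maslov number is $2r$.) Adding a zigzag to the front, or $xz$ projection, of $K$ gives one of two {\it stabilizations} $S_\pm K$. These operations commute, lower $\tb$ by $1$, change $r$ by $\pm1$, and are interchanged by $M$.

Fuchs and Tabachnikov \cite{FT} asked whether $K\simeq M(K)$ whenever $r(K)=0$. Ng \cite{Ng} found a counterexample of type $6_2$ using Chekanov's algebra \cite{Che}. Civan, Etnyre, Koprowski, Sabloff, and Walker \cite{CEKSW} obtained infinite families from the same algebra, and Dynnikov and Shastin \cite{DS} found further examples using rectangular diagrams. On the other hand, $K$ and $M(K)$ always have a common stabilization \cite{FT}, so the failure can be measured by the number of stabilizations needed. Chekanov's algebra is of no help here, since one stabilization kills its homology. (Pairs of Legendrian knots which need arbitrarily many stabilizations are known among connected sums \cite{EH} and cables \cite{ELT}, by convex surface arguments which depend on the knots being satellites.)

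We will give the optimal bound on this number in terms of the number of cusps, and show that it is attained by hyperbolic knots with $r=0$. The lower bound comes from applying the invariant of Ozsv\'ath, Szab\'o, and Thurston \cite{OST} to the union of the knot and an auxiliary unknot.

For a positive word $\beta$ in the braid generators $\sigma_1,\ldots,\sigma_{2b-1}$, let $P(\beta)$ be the plat front obtained by drawing $\beta$ horizontally and joining strands $2k-1$ and $2k$, counted from the top, by a cusp at each end. Let $J$ be the two-strand plat $P(\sigma_1)$, oriented so that both cusps are traversed downward. This is an unknot with $\tb=-2$ and $r=1$. The {\it $b$-copy} of $J$ is the union of $b$ nearby translates of $J$ in the $z$ direction. If we set
\[
\rho_d=\sigma_{d+1}\sigma_{d+3}\cdots\sigma_{2b-d-1}\qquad (0\leq d\leq b-1),
\]
then its front is $P(W)$, where
\[
W=(\rho_1\cdots\rho_{b-1}\rho_{b-1}\cdots\rho_1)\,\rho_0\,(\rho_1\cdots\rho_{b-1}\rho_{b-1}\cdots\rho_1).
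\]
The $k$th letter of a row $\rho_d$ is a crossing between one branch of the $k$th copy and the other branch of the $(k+d)$th. By {\it inserting a crossing} in an oriented front, we will mean replacing two adjacent arcs which point in the same horizontal direction by two arcs which cross once.

Now let $b=2n$ with $n\geq2$, and orient the copies alternately with and against $J$. The two strands at a letter of $\rho_d$ point in the same direction exactly when $d$ is odd, that is, when the letter has even index. Call these letters the {\it twist regions} of $W$, counting each occurrence of $\rho_{b-1}^2=\sigma_b^2$ as a single region. Give each twist region $t$ a new exponent $m_t\geq2$, which is odd if $t$ lies in the first row of $W$ and even otherwise, and let $K_m$ be the resulting plat. It is obtained from the $2n$-copy by inserting some number $s$ of crossings.

The part of the word after the first row induces the permutation $(1\,2)(3\,4)\cdots$, and so $K_m$ is a knot. It has $4n$ cusps, of which $n$ are upward left cusps and $n$ are downward left cusps; moreover $r=0$ and $\tb=s$. Since the $2n$-copy bounds $n$ disjoint annuli, $K_m$ bounds an oriented surface of Euler characteristic $-s$ in the four-ball. Thus $K_m$ maximizes $\tb$ in its smooth type, by the slice-Bennequin inequality \cite{Rud}.

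\begin{theorem}\label{main}
For each $n\geq 2$, infinitely many of the knots $K=K_m$ are hyperbolic and satisfy
\[
S_+^iS_-^jK\simeq S_+^iS_-^jM(K)\quad\Longleftrightarrow\quad i\geq n\ \text{ and }\ j\geq n,
\]
even if the isotopy is not required to respect orientations. No Legendrian knot which has a front with fewer than $4n$ cusps satisfies this equivalence.
\end{theorem}

In particular, by \cite{EFM}, the transverse push-offs of $K$ and $M(K)$ become transversely isotopic after $n$ stabilizations and no fewer. For arbitrary rotation number we have the following.

\begin{theorem}\label{bound}
If a front for $K$ has $p$ upward and $q$ downward left cusps, and $r=r(K)$, then
\begin{equation}\label{flip}
S_+^pS_-^qK\simeq S_+^{p+r}S_-^{q-r}M(K).
\end{equation}
For each $(p,q)$ other than $(0,0)$ and $(1,1)$, there is such a knot $K$ for which $S_+^iS_-^jK\simeq S_+^{i'}S_-^{j'}M(K)$ forces $i\geq p$ and $j\geq q$.
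\end{theorem}

We begin with the upper bound, which is elementary.

\begin{proof}[Proof of \eqref{flip}]
Pull the left cusps far to the left and the right cusps far to the right, by type II moves. This does not change their directions, so we may assume that $K=P(\beta)$ on $2b$ strands, where $b=p+q$. Then $M(K)=P(\bar\beta)$, where $\bar\beta$ is obtained from $\beta$ by replacing each $\sigma_k$ with $\sigma_{2b-k}$.

Let $\tau_k=\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}$. A factor $\tau_k$ at either end of a plat can be removed by passing one cusp across both branches of its neighbor. A factor $\sigma_{2k-1}$ at either end forms the connected sum with $\pm J$, which is a once-stabilized standard unknot \cite{EF}; thus it stabilizes the knot. It also reverses the direction of the adjacent cusp, so the stabilization is positive if that cusp was upward and negative if it was downward.

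The positive half twist on $2b$ strands can be written as $\Delta=T\rho_0=\rho_0T$, where $T$, the two-cable of the half twist on $b$ strands, is a positive word in the $\tau_k$. We also have $\Delta\beta=\bar\beta\Delta$. These identities hold in the positive braid monoid, whose relations are Legendrian isotopies. Hence
\[
P(\rho_0\beta)\simeq P(\Delta\beta)\simeq P(\bar\beta\Delta)\simeq P(\bar\beta\rho_0).
\]
Each strand of $\beta$ is carried to its reflection in $\bar\beta$, so the orientation of $K$ is carried to that of $M(K)$. The left side is $S_+^pS_-^qK$. Since $2r$ is the number of downward cusps minus the number of upward cusps, $K$ has $p+r$ downward and $q-r$ upward right cusps. Mirroring reverses these directions, and so the right side is $S_+^{p+r}S_-^{q-r}M(K)$.
\end{proof}

For the lower bounds, we use the conventions of \cite{OST}, over $\Z/2$. A grid diagram $G$ determines a front: smooth the northwest and southeast corners, turn the other corners into cusps, and rotate by $45^\circ$ clockwise. The complex $C^-(G)$ is freely generated by the grid states over a polynomial ring with one variable for each $O$. Its differential counts empty rectangles containing no $X$, weighted by the variables of the $O$'s which they contain. Each component $l$ of the link gives an Alexander grading $A_l$, which is lowered by $1$ by the variables on $l$. For any rectangle $R$ from $\x$ to $\y$,
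\begin{equation}\label{rect}
A_l(\x)-A_l(\y)=\#(R\cap\mathbb{X}_l)-\#(R\cap\mathbb{O}_l),
\end{equation}
where $\mathbb{X}_l$ and $\mathbb{O}_l$ are the markings on $l$. The variables on $l$ are chain homotopic to one another, and act on homology as a single operator $U_l$. The northeast corners of the $X$'s form a cycle $\x^+$, whose class we denote by $\lambda$. We need the following facts; the first three are from \cite[Theorems 1.1, 1.3, 1.5, and \S7]{OST}.

\begin{itemize}
\item[(a)] A Legendrian isotopy or negative stabilization induces an isomorphism of homology modules which preserves $\lambda$. A positive stabilization of $l$ induces one under which the new class corresponds to $U_l\lambda$.
\item[(b)] We have $2A_l(\x^+)=\tb_l-r(l)+1$, where $\tb_l$ is the linking number of $l$ with the Legendrian push-off of the whole link.
\item[(c)] For a knot, $\lambda$ is not a torsion class.
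\item[(d)] The homology of the complex which counts only empty rectangles containing no markings is $\widehat{HFL}$ tensored with a vector space on which every $A_l$ is nonpositive \cite{MOS,MOST}.
\item[(e)] Suppose that no component is a split unknot, and let $h$ be a first cohomology class of the link complement, with values $h_l$ on the meridians. The maximum of $2\,|\sum h_lA_l|$ on the support of $\widehat{HFL}$ is $\|h\|+\sum|h_l|$, where $\|h\|$ is the Thurston norm \cite[Theorem 1.1]{OS}.
\end{itemize}

Let $C(G)$ be the complex obtained from $C^-(G)$ by setting all variables equal to $1$, and put
\[
v_l(\x)=A_l(\x^+)-A_l(\x)\in\Z.
\]
By \eqref{rect}, the differential does not increase any $v_l$. We say that a chain has $v_l\leq k$ if all of its terms do.

Note that $\x^+$ is not a boundary in $C(G)$. Indeed, neither $C(G)$ nor $\x^+$ depends on the $O$'s, so we may move them until $G$ represents a knot. Identifying two chain homotopic variables is injective on homology. Hence, by (c), $\x^+$ is nontorsion in homology after all variables are set equal to $U$. But a relation $\x^+=\d\eta$ in $C(G)$ could be homogenized to show that some $U^N\x^+$ is a boundary.

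\begin{proposition}\label{floer}
Let $\Lambda$ be the $(p+q)$-copy of $J$, with $p$ components oriented against $J$ and $q$ oriented with $J$. Let $c$ be one further copy, placed above the others and oriented with $J$. Suppose that $K$ is a knot obtained from $\Lambda$ by inserting crossings away from $c$, and that $0\leq k<p$. Then:
\begin{itemize}
\item[(i)] for all $N\geq0$, the class $U_K^kU_c^N\lambda(K\cup c)$ is not divisible by $U_c^{N+1}$;
\item[(ii)] if $q\geq p$, the class $U_K^k\lambda(K)$ is not divisible by $U_K^{k+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove both parts at once; for (ii), omit $c$ throughout.

We first compare $K$ with $\Lambda$. (This step is a form of the saddle maps of \cite{Sar,BLW}.) Where a crossing is to be inserted, bend the two arcs so that they pass side by side through a local maximum if they point right, or a local minimum if they point left. We can then approximate $\Lambda\cup c$ by a grid diagram $G_0$ in which these extrema are $O$'s in the northwest and southeast squares of a $2\times2$ block containing no $X$. Moving the two $O$'s to the other squares of the block inserts the crossing. Doing this in every block gives a diagram $G$ for $K\cup c$, with $C(G)=C(G_0)$ and with the same $\x^+$ and $v_c$.

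Let $\nu(\x)$ be the number of centers of blocks which belong to $\x$, and let $v_\Lambda=\sum_{l\subset\Lambda}v_l$, computed in $G_0$. A rectangle from $\x$ to $\y$ has its southwest and northeast corners in $\x$ and its other corners in $\y$. It therefore contains $\nu(\x)-\nu(\y)$ more $O$'s in $G$ than in $G_0$. By \eqref{rect}, $v_K-v_\Lambda-\nu$ is constant, and it vanishes at $\x^+$. Thus $v_\Lambda\leq v_K$.

Now suppose that the proposition fails. Write the divisibility relation as an equation of chains in $C^-(G)$ which is homogeneous in the Alexander gradings, and set all variables equal to $1$. We obtain
\begin{equation}\label{rel}
\x^++\zeta=\d\eta
\end{equation}
in $C(G_0)$, where $\zeta$ and $\eta$ have $v_\Lambda\leq v_K\leq k$. In addition, $\zeta$ has $v_c\leq-1$ in case (i), and $v_\Lambda\leq-1$ in case (ii).

Call a component of $\Lambda\cup c$ {\it positive} or {\it negative} according to whether it is oriented with or against $J$. Let $l$ be negative and $l'$ positive. Then $\tb_l=-\tb_{l'}$ and $r(l)=-r(l')$, so (b) gives $A_l(\x^+)+A_{l'}(\x^+)=1$. All components have the form $J\times\{\text{point}\}$ in a tubular neighborhood $J\times D^2$. Hence $l\cup l'$ is the oriented boundary of an annulus $J\times\text{arc}$ which misses the other components, and the dual class has Thurston norm $0$. Any two components have linking number $\pm2$, so (e) applies and gives $A_l+A_{l'}\leq1$ on the support of $\widehat{HFL}$.

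Cancel, one at a time, all terms in the differential of $C(G_0)$ which preserve every filtration. The result is a filtered homotopy equivalent complex, with a basis given by a homogeneous basis of the homology in (d). By the previous paragraph, every basis element satisfies
\begin{equation}\label{pair}
v_l+v_{l'}\geq0\qquad\text{for all negative $l$ and positive $l'$.}
\end{equation}
Transfer \eqref{rel} to this complex, keeping the same notation. The equation then holds in the subcomplex $Q$ spanned by the basis elements with $v_\Lambda\leq k$. Write $Q=Q_1\oplus Q_2$, where $Q_1$ is spanned by those with $v_l\geq1$ for every negative $l$, and $Q_2$ by the rest. By \eqref{pair}, the basis elements of $Q_2$ have $v_{l'}\geq0$ for every positive $l'$.

Since $\d$ does not increase any $v_l$, the space $Q_2$ is a subcomplex. So is $Q_1$: if the boundary of a basis element $e\in Q_1$ had a term in $Q_2$, then $v_{l'}(e)\geq0$ for every positive $l'$, and hence $v_\Lambda(e)\geq p>k$.

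Now $\x^+$ has $v_l\leq0$ for all $l$, and so lies in $Q_2$. On the other hand, $\zeta$ lies in $Q_1$. In case (i), this is because $c$ is positive. In case (ii), let $e$ be a basis element of $Q_2$, and let $-u\leq0$ be the least value of $v_l(e)$ over negative $l$. Then \eqref{pair} gives $v_\Lambda(e)\geq(q-p)u\geq0$, so $e$ is not a term of $\zeta$. Projecting \eqref{rel} to $Q_2$ now shows that $\x^+$ is a boundary, a contradiction.
\end{proof}

To apply (i), we must know where an isotopy of $K_m$ can take $c$.

\begin{proposition}\label{rigid}
For each $n\geq2$, there are infinitely many $m$ such that $K_m$ is hyperbolic, and every orientation-preserving diffeomorphism of $S^3$ which preserves the set $K_m$ is isotopic to the identity on $S^3\setminus K_m$.
\end{proposition}

\begin{proof}
Encircle each twist region $t$ by an unknot $\gamma_t$ bounding a disk $D_t$ which meets $K_m$ twice, necessarily with the same sign. Full twists along the $D_t$ do not change the complement $Y$ of $K_m\cup\bigcup\gamma_t$. We may thus compute $Y$ from the smooth plat diagram in which each odd $m_t$ is replaced by $-3$ and each even $m_t$ by $-2$. This diagram is alternating.

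We claim that $Y$ is hyperbolic. Adams \cite[Theorem 2.1]{Ada2} shows that this holds for any reduced alternating diagram of a prime knot other than a $2$-braid, augmented by circles bounding disjoint twice-punctured vertical disks, provided that the circles pass through distinct pairs of nonadjacent regions. In our diagram, each bounded region lies between two consecutive strand positions, over an interval of the $x$ axis; so two bounded regions share at most one edge. The word $W$ begins and ends with $\rho_1$ and contains $\sigma_1$ and $\sigma_{2b-1}$ once each. Hence the edges of the unbounded region are the $2b$ edges containing cusps, and these border distinct regions. As no edge is a loop, the diagram is reduced and prime. It has more than two regions of each checkerboard color, so the knot is prime and not a $2$-braid \cite{Men,MT}. Finally, $\gamma_t$ passes through the regions above and below $t$, which are distinct and of the same color. These pairs are distinct, because any two twist regions in the same generator $\sigma_k$ are separated by a letter $\sigma_{k\pm1}$. The claim follows.

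The complement of $K_m$ is a Dehn filling of $Y$, with slopes tending to infinity with the $m_t$. By Thurston's Dehn surgery theorem \cite{Thu}, when the $m_t$ are large it is hyperbolic and the $\gamma_t$ are its shortest primitive geodesics. Their lengths vary continuously on Dehn surgery space, and the length of $\gamma_t$ vanishes exactly when its cusp is unfilled. By choosing each $m_t$ in turn to be much larger than the preceding ones, we can make these lengths distinct. Fix any such $m$.

By Mostow--Prasad rigidity and \cite{Wal}, a diffeomorphism as in the statement is isotopic on $S^3\setminus K_m$ to an isometry $f$. This isometry preserves each $\gamma_t$, and $f|_Y$ is in turn isotopic to an isometry $g$ of $Y$. It suffices to show that $g$ is the identity, since then $f$ induces an inner automorphism of $\pi_1(Y)$, and hence of its quotient $\pi_1(S^3\setminus K_m)$. Note that $g$ has finite order and preserves orientation, each cusp, and the meridian and longitude slopes on each cusp.

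Use the labels $1,2,3,4$ for the twist regions $\sigma_4$ in the first row, $\sigma_4$ in the last row, $\sigma_2$ in the last row, and $\sigma_2$ in the first row, respectively. The part of the word between these rows induces the permutation $(1\,2)(3\,4)\cdots$. Tracing the knot from the upper branch of the top left cusp, we therefore meet these four disks in the order $3,4,1,2,1,3,2,4$. In other words, they spell the cyclic word
\[
w=1\,2\,1\,3\,2\,4\,3\,4.
\]
No nontrivial rotation or reflection of $w$ preserves its labels. The graph in which two labels are adjacent when they alternate in $w$ is the path $1-2-3-4$, which is connected and has no triangles.

Each $D_t\cap Y$ is an incompressible thrice-punctured sphere, and is isotopic to a totally geodesic one \cite{Ada1}. Two such totally geodesic surfaces with the same slope on each common cusp are disjoint or equal. Indeed, they contain no simple closed geodesics, so a curve of intersection would run out a cusp, where the surfaces are parallel. Thus, after an ambient isotopy, we may assume that $D_1,\ldots,D_4$ are totally geodesic in $Y$. Their images under the powers of $g$ extend to a finite family of disks with disjoint interiors. Each is bounded by some $\gamma_t$, in which case we give it the label $t$, and each meets $K_m$ twice with the same sign. We extend $g$ from the link exterior to $S^3$ so that it permutes these disks.

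Call a choice of one disk with each label a {\it system}. Suppose that a system spells $w$, that $D$ is its disk with label $t$, and that $D'$ is another disk with label $t$. The knot crosses $D$ and $D'$ alternately, so the sphere $D\cup D'$ cuts it into four arcs, with one opposite pair of arcs on each side. Each of the other three disks in the system lies on one side of this sphere, and its label is adjacent to $t$ exactly when it meets both arcs on that side. If two of these disks lie on different sides, then their labels are adjacent to each other if and only if both are adjacent to $t$. Since the graph has no triangles, neither condition can hold. So the neighbors of $t$ lie on a common side, as do any two adjacent labels other than $t$. By connectedness, all three disks lie on one side.

It follows that replacing $D$ by $D'$ does not change the word, and so every system spells $w$. Applying the last paragraph to all systems containing $D$, we see that all disks with labels other than $t$ lie on one side of $D\cup D'$. The arcs on the other side join the points of $K_m\cap D'$ to those of $K_m\cap D$ without meeting any other label. Hence the labelled points on $K_m$ form eight runs, which spell $w$. As $w$ has no symmetries, $g$ preserves the orientation of $K_m$ and each run, and so fixes each labelled point. Thus $g$ preserves $D_1\cap Y$, its orientation, and each of its three cusps. It is therefore the identity on $D_1\cap Y$, and hence on $Y$.
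\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=K_m$ be as in Proposition~\ref{rigid}. These knots have infinitely many smooth types, since their maximal values of $\tb$ are unbounded. They are not invertible, so any isotopy between stabilizations of $K$ and $M(K)$ respects orientations. If $i,j\geq n$, then \eqref{flip} provides the required isotopy.

Conversely, suppose that $K_1=S_+^iS_-^jK$ and $K_2=S_+^iS_-^jM(K)$ are Legendrian isotopic. Let $c$ be as in Proposition~\ref{floer}, with $p=q=n$, and perform the stabilizations away from $c$ and $M(c)$, respectively. Extend the isotopy to an ambient contact isotopy ending at a map $\phi$ with $\phi(K_1)=K_2$, and put $c'=\phi^{-1}(M(c))$. Then $c$ and $c'$ both have $\tb=-2$, but $r(c)=1$ and $r(c')=-1$.

A small modification of $\phi^{-1}M$ near the zigzags is an orientation-preserving diffeomorphism which preserves $K_1$ and takes $c$ to $c'$. By Proposition~\ref{rigid}, the oriented knots $c$ and $c'$ are smoothly isotopic in $S^3\setminus K_1$, and so by general position in $\R^3\setminus K_1$. Smoothly isotopic oriented Legendrian knots in any contact three-manifold have a common stabilization \cite[Theorem 1]{DG}. Comparing classical invariants, we obtain a Legendrian isotopy of links
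\[
K_1\cup S_+^NS_-^{N'+1}c\ \simeq\ K_1\cup S_+^{N+1}S_-^{N'}c'
\]
for some $N,N'\geq0$. By (a), the class $U_K^iU_c^N\lambda(K\cup c)$ is divisible by $U_c^{N+1}$, and Proposition~\ref{floer}(i) gives $i\geq n$. Applying $M$ to the isotopy from $K_1$ to $K_2$ interchanges $i$ and $j$, so $j\geq n$ as well.

Finally, any knot satisfying the equivalence has $r=0$. If its front had fewer than $4n$ cusps, then $p<n$ or $q<n$ in \eqref{flip}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
It remains to construct the examples. Theorem~\ref{main} covers $p=q\geq2$. Reversing orientation interchanges $p$ with $q$ and $S_+$ with $S_-$, so we may assume that $p<q$.

Let $\Lambda$ be as in Proposition~\ref{floer}. Any two consecutive copies contain adjacent arcs pointing in the same direction: they run side by side if their orientations agree, and otherwise we use their crossing next to the left cusps. Inserting one crossing for each consecutive pair gives a knot $K$ with the required cusps, and with $r=q-p>0$.

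If $S_+^iS_-^jK\simeq S_+^{i'}S_-^{j'}M(K)$, then the classical invariants force $i'=i+r$ and $j'=j-r$. By (a), $U_K^i\lambda(K)$ is divisible by $U_K^{i+1}$, so $i\geq p$ by Proposition~\ref{floer}(ii). Applying $M$ gives $S_+^{j'}S_-^{i'}K\simeq S_+^jS_-^iM(K)$, and the same argument shows that $j'\geq p$. Thus $j\geq q$.
\end{proof}

Two cases remain undecided. We do not treat $(p,q)=(1,1)$, where the knots have bridge number at most two and Proposition~\ref{rigid} has no analogue. Also, among knots with $r=0$ and $2b$ cusps, the largest number of stabilizations needed is exactly $b$ for even $b\geq4$, but for odd $b=2n+1\geq3$ we know only that it is $b-1$ or $b$. For the lower bound here, take the knot constructed above for $(p,q)=(n,n+1)$, and stabilize it negatively by adding a crossing at a downward cusp. The result has $r=0$ and $2b$ cusps, and by Theorem~\ref{bound} it needs $n$ stabilizations of each sign.

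\end{document}
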